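\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\data}{\texttt{data}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sgn}{sgn}

\title[Regularity for nonlocal equations with linear growth]{H\"older and Lipschitz regularity\\ for nonlocal equations with linear growth\\ and measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

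\begin{document}

\subjclass[2020]{Primary 35R11, 35B65; Secondary 35J70, 49N60}
\keywords{Nonlocal functionals, linear growth, $\mu$-ellipticity, measurable kernels, H\"older continuity}

\begin{abstract}
We study minimizers of the nonlocal functionals
\[
\iint \varphi\Big(\frac{u(x)-u(y)}{|x-y|^s}\Big)\frac{k(x,y)}{|x-y|^n}\dd x\dd y,
\]
where $\varphi$ is convex with linear growth. For measurable, translation invariant $k$, Diening, Gmeineder, Kassmann and Schleef proved H\"older continuity when $\varphi''(t)\gtrsim(1+|t|)^{-\mu}$ with $\mu<2$, and identified $\mu=2$ as a natural threshold. We show that no condition on $\varphi''$ at infinity is needed. Minimizers are locally $C^{0,2s}$ if $s<1/2$, almost Lipschitz if $s=1/2$, and Lipschitz if $s>1/2$, for arbitrary exterior data and bounded right-hand sides. Translation invariance can be relaxed to $\alpha$-H\"older continuity of $k$ under translations, with $\alpha>s$. This threshold is sharp: for every $\mu\ge2$ and every $\alpha<s$ there are minimizers with an interior jump.
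\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Nonlocal problems with linear growth}

This paper is about integro-differential equations whose flux saturates. They are driven by the operator
\begin{equation}\label{operator}
\cL u(x):=\mathrm{P.V.}\int_{\R^n}\varphi'\Big(\frac{u(y)-u(x)}{|x-y|^s}\Big)\frac{k(x,y)}{|x-y|^{n+s}}\dd y ,
\end{equation}
where $s\in(0,1)$, the coefficient $k$ is symmetric, measurable and bounded between two positive constants, and $\varphi$ is an even convex function with \emph{bounded derivative}. The equation $\cL u=f$ in $\Omega$ is the Euler--Lagrange equation of
\begin{equation}\label{functional}
\cF(u):=\iint_{(\Omega^c\times\Omega^c)^c}\varphi\Big(\frac{u(y)-u(x)}{|x-y|^s}\Big)\frac{k(x,y)}{|x-y|^{n}}\dd x\dd y+2\int_\Omega fu\dd x .
\end{equation}
The precise hypotheses are listed in Section~\ref{sec_setting}. The model integrands are
\begin{equation}\label{model}
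\varphi_\mu''(t)=(1+t^2)^{-\mu/2},\qquad \varphi_\mu(0)=\varphi_\mu'(0)=0,\qquad \mu>1 .
\end{equation}
The larger $\mu$ is, the faster ellipticity is lost where $u$ is steep. The area integrand $\sqrt{1+t^2}-1$ corresponds to $\mu=3$.

\medskip

For the local functionals $\int\varphi(|Du|)\dd x$, regularity depends on the size of $\mu$. For the area integrand one has the gradient estimate of Bombieri, De~Giorgi and Miranda \cite{BDM}, and $\mu=3$ is the borderline of the general theory; see \cite{Bil,Gme}. In the presence of a coefficient, minimizers can jump much earlier. This was discovered by Giaquinta, Modica and Sou\v{c}ek \cite{GMS}. For $\alpha$-H\"older coefficients it happens as soon as $\mu>1+\alpha$, already in one dimension \cite{FPS}.

On the nonlocal side, uniformly convex integrands of quadratic growth are treated in \cite{DKLN}. For the related equation of nonlocal minimal graphs, a gradient estimate is due to Cabr\'e and Cozzi \cite{CC}. The regularity theory of \eqref{functional} at linear growth was founded very recently by Diening, Gmeineder, Kassmann and Schleef \cite{DGKS}. They take $f=0$, $n>2s$ and a measurable coefficient $k=k(x-y)$, and they assume
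\begin{equation}\label{mu}
\varphi''(t)\ge\lambda(1+t^2)^{-\mu/2}\qquad\text{with }1<\mu<2 .
\end{equation}
They prove that minimizers are locally in $C^{0,\gamma}$ for all $\gamma<\min\{2s,1\}$, and they obtain higher regularity for better data. Under \eqref{mu}, the equation linearized at a bounded function has order at least $(2-\mu)s$. This gain disappears at $\mu=2$, which is identified in \cite{DGKS} as a natural threshold of the nonlocal theory. The range $\mu\ge2$, and with it the area integrand, is not covered by their continuity results.

\medskip

We settle this range. Informally, the main result is the following:
\begin{equation}\label{informal}
\begin{gathered}
\textit{if $k$ is $\alpha$-H\"older continuous under translations, with $\alpha>s$, then}\\
\textit{solutions to $\cL u=f\in L^\infty$ are locally H\"older continuous for every $\mu$.}
\end{gathered}
\end{equation}
The precise statement is Theorem~\ref{thm_main}. Some comments follow.

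$\bullet$ We only use that $\varphi$ is convex, grows linearly and is nondegenerate on $[-1,1]$. It may even be affine outside this interval.

$\bullet$ No regularity of $k$ in the variable $x-y$ is assumed. Every measurable $k=k(x-y)$ is admissible, so \eqref{informal} applies to all the functionals in the H\"older theory of \cite{DGKS}. We also reach the endpoint $\gamma=\min\{2s,1\}$ when $s\ne1/2$, which improves the exponent in \cite{DGKS} even for $\mu<2$.

$\bullet$ For $\mu\ge2$, the actual threshold concerns the coefficient. If $\alpha<s$, minimizers can jump across a hyperplane (Theorem~\ref{thm_jump}). In contrast with the local case, this threshold does not deteriorate as $\mu\to\infty$.

\medskip

The proof has a pointwise half and a variational half. We compare $u$ with its envelope
\[
W(x)=\max_y\,\big\{u(y)-\omega(|x-y|)\big\},
\]
where $\omega$ is a concave modulus of continuity. Where $W>u$, the concavity of $\omega$ makes $W$ a strict subsolution. This is the mechanism of Ishii and Lions \cite{IL}, in the nonlocal form developed in \cite{BCI,BCCI} and applied to the fractional $p$-Laplacian in \cite{BT}. However steep $\omega$ is, its increments over distances smaller than $(\omega')^{-1/(1-s)}$ fall in the range where $\varphi$ is nondegenerate. They produce a gain of order $|\omega''|/(\omega')^2$, which is a large constant if $\omega$ is a small multiple of a logarithm. This agrees with the observation in \cite{DGKS} that the limit functionals as $s\to1$ are never worse than $2$-elliptic.

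The main difficulty is to localize. The usual penalization in the Ishii--Lions method creates a first order error, and a rough kernel gives no evident cancellation in it. We therefore do not penalize. We test the equations for $W$ and $u$ with a cutoff function times an approximation of the indicator function of $A=\{W>u\}$. By monotonicity, the cutoff error involves only pairs of points that \emph{both} lie in $A$, much as in the localization formula of Lieb and Yau \cite{LY}. For every measurable set $A$, there is a cutoff that makes this error at most a universal multiple of the mass it retains (Lemma~\ref{lem_cutoff}). A large constant gain then forces $A$ to be negligible. This step uses no Sobolev inequality and no ellipticity.

\medskip

Three questions are left open.

$\bullet$ We do not treat the borderline case $\alpha=s$.

$\bullet$ For $\mu<2$, our examples require $\alpha<s(\mu-1)$. We do not know whether continuity holds for $s(\mu-1)\le\alpha\le s$.

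$\bullet$ Our estimate is exponential in the size of $u$, like the one in \cite{BDM}, while the estimate in \cite{DGKS} for $\mu<2$ is polynomial. We do not determine the optimal growth.

\section{Assumptions and statement of the results}\label{sec_setting}

Let $n\ge1$, $s\in(0,1)$ and $\Lambda\ge1$. Let $\Omega\subset\R^n$ be open and bounded, and let $f\in L^\infty(\Omega)$. The integrand $\varphi\in C^1(\R)$ is even and convex with $\varphi(0)=0$, and $g:=\varphi'$ satisfies
\begin{equation}\label{hp_g}
|g|\le\Lambda\ \text{ on }\R,\qquad \Lambda^{-1}\le\frac{g(t)-g(t')}{t-t'}\le\Lambda\ \text{ for }-1\le t'<t\le1 .
\end{equation}
The coefficient $k$ is a Borel function such that, for all $x,y,a\in\R^n$,
\begin{gather}
k(x,y)=k(y,x),\qquad \Lambda^{-1}\le k(x,y)\le\Lambda,\label{hp_k}\\
|k(x+a,y+a)-k(x,y)|\le\Lambda|a|^\alpha,\label{hp_alpha}
\end{gather}
where $\alpha\in(0,1]$. If $k=k(x-y)$, then \eqref{hp_alpha} holds trivially with $\alpha=1$. We write
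\[
D^sw(x,y):=\frac{w(y)-w(x)}{|x-y|^s},\qquad K(x,y):=\frac{k(x,y)}{|x-y|^{n+s}},
\]
and
\[
E(w;S):=\iint_{S\times S}\varphi(D^sw)\frac{\dd x\dd y}{|x-y|^n}.
\]

\begin{definition}\label{def_weak}
A \emph{test function} is a function $\psi\in L^1(\R^n)$ that vanishes outside a compact subset of $\Omega$ and has $E(\psi;\R^n)<\infty$. A measurable function $u:\R^n\to\R$ is a \emph{weak solution} to $\cL u=f$ in $\Omega$ if $u\in L^1_{\rm loc}(\Omega)$, if $E(u;S)<\infty$ for all $S\Subset\Omega$, and if
\begin{equation}\label{weak}
\frac12\iint g(D^su)\big(\psi(x)-\psi(y)\big)K\dd x\dd y=\int f\psi\dd x
\end{equation}
for every test function $\psi$.
\end{definition}

A \emph{minimizer} is a function $u$, integrable in $\Omega$, such that $\cF(u)<\infty$ and $\cF(u)\le\cF(w)$ for every $w$ that is integrable in $\Omega$ and equals $u$ outside $\Omega$. Minimizers are weak solutions; see Appendix~\ref{app_test}. No growth condition is imposed on weak solutions outside $\Omega$.

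We fix the exponent
\begin{equation}\label{gamma}
\gamma:=\begin{cases}2s&\text{if }s<1/2,\\ \text{any number in }(1/2,1)&\text{if }s=1/2,\\ 1&\text{if }s>1/2,\end{cases}
\end{equation}
so that $s<\gamma\le\min\{2s,1\}$. Unless we say otherwise, $c$ and $C$ denote positive constants that depend only on
\[
\data:=\big(n,s,\alpha,\gamma,\Lambda,\|f\|_{L^\infty(\Omega)}\big).
\]

\begin{theorem}\label{thm_main}
Assume \eqref{hp_g}--\eqref{hp_alpha} with $\alpha>s$, and let $u$ be a weak solution to $\cL u=f$ in $\Omega$. Then $u\in C^{0,\gamma}_{\rm loc}(\Omega)$. Moreover, if $B_{5R}(x_0)\Subset\Omega$ and $R\le1$, then
\begin{equation}\label{estimate}
[u]_{C^{0,\gamma}(B_R(x_0))}\le R^{s-\gamma}\exp\bigg(C+\frac{C}{R^{n+s}}\int_{B_{5R}(x_0)}|u|\dd x\bigg),
\end{equation}
where $C=C(\data)$.
\end{theorem}

As a consequence, the restriction $\mu<2$ can also be removed from the higher regularity results of \cite{DGKS}.

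\begin{corollary}\label{cor_smooth}
Let $n>2s$ and $f=0$. Assume \eqref{hp_g} and \eqref{hp_k}, with $\varphi\in C^2(\R)$, $\varphi''>0$, and $k(x,y)=k(x-y)$ for some $k\in C^{0,1}(\R^n)$. Then every minimizer with bounded exterior datum belongs to $C^{1,\beta}_{\rm loc}(\Omega)$ for all $\beta<\min\{2s,1\}$. If in addition $\varphi\in C^\infty(\R)$ and $k\in C^\infty_b(\R^n)$, it is smooth in $\Omega$.
\end{corollary}

The condition on $\alpha$ in Theorem~\ref{thm_main} is sharp up to the endpoint.

\begin{theorem}\label{thm_jump}
Let $\varphi\in C^2(\R)$ satisfy \eqref{hp_g} and $\varphi''(t)\le\Lambda(1+|t|)^{-\mu}$ for some $\mu>1$, and let
\[
0<\alpha<s\min\{1,\mu-1\}.
\]
Then there are a symmetric $k\in C^{0,\alpha}(\R^{2n})$ with $1/2\le k\le1$, a ball $\Omega$ centered at the origin, and a minimizer $u\in L^\infty(\R^n)$ of \eqref{functional} with $f=0$, such that
\[
u\ge1\ \text{ a.e.\ in }\{x_1>0\},\qquad u\le-1\ \text{ a.e.\ in }\{x_1<0\}.
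\]
\end{theorem}

\begin{remark}
Both theorems apply to the integrands \eqref{model}. For every $\mu\ge2$, and in particular for the area integrand, all minimizers are therefore continuous if $\alpha>s$, and some are discontinuous if $\alpha<s$.
\end{remark}

From now until the end of Section~\ref{sec_proof}, the assumptions of Theorem~\ref{thm_main} are in force.

\section{Weak solutions at contact points}\label{sec_contact}

We first choose a good representative of $u$, by means of a De~Giorgi lemma. Local boundedness for $f=0$ and $n>2s$ is already contained in \cite[Theorem~1.1]{DGKS}. We include a proof of the version that we need.

\begin{lemma}\label{lem_density}
There is $\eps_0=\eps_0(\data)>0$ with the following property. If $B_R(x_0)\subset\Omega$, $R\le1$, $t\in\R$ and $|\{u>t\}\cap B_R(x_0)|\le\eps_0|B_R|$, then $u\le t+R^s$ a.e.\ in $B_{R/2}(x_0)$.
\end{lemma}

\begin{proof}
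By scaling (Appendix~\ref{app_scaling}), assume $x_0=0$, $R=1$ and $t=0$. For $j\ge0$ set
\[
r_j:=\tfrac12+2^{-j-1},\qquad t_j:=1-2^{-j},\qquad A_j:=\{u>t_j\}\cap B_{r_j}.
\]
Take $\eta$ compactly supported in $B_{r_j}$, with $0\le\eta\le1$, $\eta=1$ on $B_{r_{j+1}}$ and $|D\eta|\le2^{j+3}$. Let $H$ equal $0$ on $(-\infty,t_j]$, equal $1$ on $[t_{j+1},\infty)$, and be affine in between. We test \eqref{weak} with $\psi=\eta H(u)$. By symmetry it suffices to integrate over $\{u(x)>u(y)\}$, where $g(D^su)\le0$. Since
\[
\psi(x)-\psi(y)=\eta(x)\big(H(u(x))-H(u(y))\big)+\big(\eta(x)-\eta(y)\big)H(u(y)),
\]
we obtain
\begin{align*}
&\iint_{\{u(x)>u(y)\}}|g(D^su)|\,\eta(x)\big(H(u(x))-H(u(y))\big)K\dd x\dd y\\
&\qquad\le C|A_j|+\Lambda\iint_{\{u(x)>u(y)>t_j\}}|\eta(x)-\eta(y)|K\dd x\dd y\ \le\ C2^j|A_j|.
\end{align*}
In the last step we used that one of the two points lies in $A_j$ whenever the integrand is nonzero.

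On the left we keep only $x\in A_{j+1}$ and $y\in B_{r_j}\setminus A_j$. For such pairs, $|g(D^su)|\ge g(2^{-j-2})\ge c2^{-j}$. We may assume $|A_j|>0$. Define $\rho$ by $|B_{\rho/2}|=2|A_j|$, so that $\rho\le1/2$ if $\eps_0$ is small. The set $B_\rho(x)\cap B_{r_j}$ contains a ball of radius $\rho/2$, and hence
\[
\int_{B_{r_j}\setminus A_j}K(x,y)\dd y\ge\Lambda^{-1}\rho^{-n-s}|A_j|= c|A_j|^{-s/n}.
\]
Thus $|A_{j+1}|\le C4^j|A_j|^{1+s/n}$, which implies $|A_j|\to0$ if $\eps_0$ is small enough.
\end{proof}

Applying the lemma to $\pm u$ and using Chebyshev's inequality, we get, for every $t\in\R$,
\begin{equation}\label{sup}
\|u-t\|_{L^\infty(B_{R/2}(x_0))}\le R^s+\frac{C}{R^n}\int_{B_R(x_0)}|u-t|\dd x .
\end{equation}
Hence $u$ is locally bounded in $\Omega$, and the identity
\begin{equation}\label{rep}
u(x)=\lim_{r\to0}\ \esssup_{B_r(x)}u
\end{equation}
holds at every Lebesgue point. We redefine $u$ on a null set so that \eqref{rep} holds at every $x\in\Omega$. Then $u$ is upper semicontinuous in $\Omega$.

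For a measurable function $w$ and $0<\eps<\rho\le\infty$, set
\[
\cL_{\eps,\rho}w(x):=\int_{\eps<|x-y|<\rho}g(D^sw)K\dd y,\qquad \cL_\eps:=\cL_{\eps,1}.
\]
These functions are bounded. Since $g(D^sw)K$ is antisymmetric, every $\psi\in L^1(\R^n)$ satisfies
\begin{equation}\label{parts}
\int\psi\,\cL_{\eps,\rho}w\dd x=\frac12\iint_{\eps<|x-y|<\rho}g(D^sw)\big(\psi(x)-\psi(y)\big)K\dd x\dd y .
\end{equation}
As $|\cL_{1,\infty}u|\le C$, it follows from \eqref{weak} that there is $C_0=C_0(\data)$ such that
\begin{equation}\label{truncated}
\Big|\lim_{\eps\to0}\int\psi\,\cL_\eps u\dd x\Big|\le C_0\int\psi\dd x\qquad\text{for all test functions }\psi\ge0 .
\end{equation}

We now show that the equation can be read pointwise wherever $u$ is touched from above. For viscosity solutions, statements of this kind are proved in \cite[Lemma~3.3]{CS}, in \cite{Lin}, and in \cite[Proposition~1]{DFP}. For the passage from weak to viscosity solutions of fractional $p$-Laplace equations, see \cite{KKL}. Here $u$ is not yet known to be continuous.

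\begin{proposition}\label{prop_touch}
Let $x_0\in\Omega$, and let $T\in C^2(B_r)$ satisfy $T(0)=0$, $DT(0)\ne0$ and
\[
u(x_0+z)-u(x_0)\le T(z)\qquad\text{for }z\in B_r .
\]
Then $\liminf_{\eps\to0}\cL_\eps u(x_0)\ge-C_0$.
\end{proposition}

\begin{proof}
Set $w(x):=u(x_0)+T(x-x_0)+|x-x_0|^2$. After reducing $r$, we may assume that $r<1$, that $B_r(x_0)\Subset\Omega$, and that $|D^2w|$ and $1/|Dw|$ are bounded in $B_r(x_0)$. Fix $\eps<r/2$. For $0<\tau<r^2/4$ let
\[
\psi:=(u-w+\tau)_+\mathbf 1_{B_r(x_0)} .
\]
Since $u-w\le-|x-x_0|^2$ in $B_r(x_0)$, we have
\begin{equation}\label{support}
|x-x_0|<\sqrt\tau\quad\text{and}\quad w(x)-\tau<u(x)\le w(x)\qquad\text{wherever }\psi(x)>0 .
\end{equation}
Thus $\psi$ is a test function by Appendix~\ref{app_test}, and $\int\psi>0$ by \eqref{rep}.

If $|x-y|<\eps$ and $\psi(x)>\psi(y)$, then both points lie in $B_r(x_0)$ and $D^su(x,y)<D^sw(x,y)$. Hence \eqref{parts} and the monotonicity of $g$ give, for $\eps'<\eps$,
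\[
\int\psi\,\cL_{\eps',\eps}u\dd x\le\int\psi\,\cL_{\eps',\eps}w\dd x\le C_w\,\eps^{\alpha-s}\int\psi\dd x .
\]
The last inequality follows from Lemma~\ref{lem_linear}, applied to $z\mapsto w(x+z)-w(x)$. The constant $C_w$ depends on $w$, but not on $\eps$, $\eps'$ or $\tau$. Letting $\eps'\to0$ and using \eqref{truncated}, we find
\begin{equation}\label{averaged}
\int\psi\,\cL_\eps u\dd x\ge-\big(C_0+C_w\eps^{\alpha-s}\big)\int\psi\dd x .
\end{equation}
Now $\cL_\eps u(x)=I(x,u(x))$, where
\[
I(x,t):=\int_{\eps<|z|<1}g\Big(\frac{u(x+z)-t}{|z|^s}\Big)K(x,x+z)\dd z .
\]
The function $I$ is continuous, because $g$ is bounded and continuous, translations of $u$ are locally continuous in measure, and \eqref{hp_alpha} holds. We divide \eqref{averaged} by $\int\psi$ and let $\tau\to0$. By \eqref{support}, this gives $\cL_\eps u(x_0)\ge-C_0-C_w\eps^{\alpha-s}$. Since $\alpha>s$, the claim follows.
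\end{proof}

\section{The two basic estimates}\label{sec_estimates}

In this section we assume $B_5\Subset\Omega$. Let $M\ge1$ be a parameter, to be fixed in Section~\ref{sec_proof}. The constants $c$ and $C$ do not depend on it. Set
\[
\theta:=\begin{cases}1&\text{if }\gamma<1,\\[0.5ex] \dfrac{2(2s-1)}{n+1}&\text{if }\gamma=1,\end{cases}
\qquad h_0:=M^{-1/s},\qquad b:=\frac1{h_0}\exp\Big(2^{\gamma/\theta}M\osc_{\overline{B_4}}u\Big).
\]
Then $0<\theta\le1$ and $1/b\le h_0\le1$. We define the modulus $\omega$ by
\[
\omega(0)=0,\qquad r\omega'(r)=\frac1M\big(1+(br)^{-\theta}\big)^{-\gamma/\theta}.
\]
It behaves like a power for $r<1/b$ and like a logarithm for $r>1/b$. Precisely, with $q(r):=\min\{1,br\}$,
\begin{equation}\label{om1}
2^{-\gamma/\theta}q(r)^\gamma\le Mr\omega'(r)\le q(r)^\gamma .
\end{equation}
Integrating the upper bound over $(0,r)$ and the lower bound over $(1/b,h_0)$, we get
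\begin{equation}\label{om2}
\omega(r)\le\frac{(br)^\gamma}{\gamma M},\qquad \omega(h_0)\ge\osc_{\overline{B_4}}u .
\end{equation}
Moreover, the function
\[
\chi(r):=-\frac{r\omega''(r)}{\omega'(r)}=1-\frac{\gamma}{1+(br)^\theta}
\]
is increasing, with values in $(0,1)$. In particular $\omega'$ decreases and $r\omega'(r)$ increases. If $\gamma<1$, then $\chi\ge1-\gamma$. If $\gamma=1$, then $\chi(r/2)\ge q(r)^\theta/4$. In both cases,
\begin{equation}\label{om3}
\chi(r/2)^{(n+1)/2}\ge c\,q(r)^{2s-\gamma}.
\end{equation}

Consider the envelope
\[
W(x):=\max_{y\in\overline{B_4}}\big\{u(y)-\omega(|x-y|)\big\},\qquad x\in\R^n .
\]
The maximum is attained because $u$ is upper semicontinuous. Since $\omega$ is increasing and subadditive,
\begin{equation}\label{Wmod}
W\ge u\ \text{ in }\overline{B_4},\qquad |W(x)-W(y)|\le\omega(|x-y|)\ \text{ for all }x,y\in\R^n .
\end{equation}
The first estimate says that $W$ is a strict subsolution wherever it lies above $u$.

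\begin{proposition}\label{prop_gain}
Let $x\in B_2$ satisfy $W(x)>u(x)$. Let $\bar x$ be a point at which the maximum defining $W(x)$ is attained, and set $h:=|\bar x-x|$. Then $0<h<h_0$ and
\begin{gather}
\cL_\eps W(x)\ge-Ch^{-s}\qquad\text{for all }\eps\in(0,1),\label{rough}\\
\liminf_{\eps\to0}\cL_\eps W(x)\ge c_1M-C_1,\label{gain}
\end{gather}
where $c_1,C_1>0$ depend only on $\data$.
\end{proposition}

\begin{proof}
Since $W(x)>u(x)$, we have $h>0$ and $\omega(h)<u(\bar x)-u(x)$. Hence $h<h_0$ by \eqref{om2}, and $\bar x\in B_3$. Set $a:=\bar x-x$, $e:=a/h$ and $m:=\omega'(h)$. For $z\in B_1$ define
\begin{align*}
U(z)&:=u(\bar x+z)-u(\bar x),& T_+(z)&:=\omega(|a+z|)-\omega(h),\\
V(z)&:=W(x+z)-W(x),& T_-(z)&:=\omega(h)-\omega(|a-z|),
\end{align*}
and $P(z):=m\,e\cdot z$. Use $\bar x+z$ as a competitor for $W(x)$, and use $\bar x$ and $\bar x+z$ as competitors for $W(x+z)$. This gives
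\begin{equation}\label{order}
U\le T_+,\qquad T_-\le V,\qquad U\le V\qquad\text{in }B_1 .
\end{equation}
As in Lemma~\ref{lem_linear}, we write $G[T](z):=g(T(z)/|z|^s)$ and $K_x(z):=K(x,x+z)$.

\medskip\noindent
\emph{Step 1: Expansion of $T_\pm$.} Let $|z|\le h/2$ and $|\tau|\le1$, and set $\xi:=a+\tau z$. Then
\[
\frac{\mathrm d^2}{\mathrm d\tau^2}\,\omega(|a+\tau z|)=\frac{\omega'(|\xi|)}{|\xi|}\Big(S-\chi(|\xi|)\big(|z|^2-S\big)\Big),
\]
where
\[
S:=|z|^2-\frac{(\xi\cdot z)^2}{|\xi|^2}=\frac{h^2}{|\xi|^2}\big(|z|^2-(e\cdot z)^2\big).
\]
Since $h/2\le|\xi|\le3h/2$, the monotonicity of $\omega'(r)$ and of $r\omega'(r)$ yields
\[
\frac{4m}{9h}\le\frac{\omega'(|\xi|)}{|\xi|}\le\frac{4m}h .
\]
Taylor's formula then gives
\begin{equation}\label{taylor}
|T_\pm-P|\le\frac{2m}h|z|^2\quad\text{and}\quad|T_\pm|\le2m|z|\qquad\text{in }B_{h/2}.
\end{equation}
Next let $\chi_0:=\chi(h/2)$, and consider the double cone
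\[
\mathcal C:=\Big\{z:\ |z|^2-(e\cdot z)^2\le\frac{\chi_0}{16}|z|^2\Big\}.
\]
For $z\in\mathcal C\cap B_{h/2}$ we have $S\le\chi_0|z|^2/4$, and so
\[
S-\chi(|\xi|)\big(|z|^2-S\big)\le2S-\chi_0|z|^2\le-\frac{\chi_0}2|z|^2 .
\]
Therefore
\begin{equation}\label{cone}
T_--T_+\ge\frac{2\chi_0m}{9h}|z|^2\qquad\text{in }\mathcal C\cap B_{h/2}.
\end{equation}

\medskip\noindent
\emph{Step 2: Changing the kernel.} Let $Y(z)$ be the point of the interval $[U(z),V(z)]$ nearest to $P(z)$. If $Y>P$, then $Y=U\le T_+$. If $Y<P$, then $Y=V\ge T_-$. Hence $|Y-P|\le2m|z|^2/h$ in $B_{h/2}$, by \eqref{taylor}. Lemma~\ref{lem_linear} with $\kappa=2/h$, together with $|g|\le\Lambda$, gives
\[
\int_{B_1}\big|G[Y]-\mathbf 1_{B_{h/2}}G[P]\big|\frac{\dd z}{|z|^{n+s}}\le Ch^{-s}.
\]
We combine this with \eqref{odd} and with the bound $|K_x-K_{\bar x}|\le\Lambda h^\alpha|z|^{-n-s}$. Since $h\le1$ and $\alpha>s$, we obtain, for all $\eps\in(0,1)$,
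\begin{gather}
\Big|\int_{\eps<|z|<1}G[Y]K_x\dd z\Big|\le Ch^{-s},\label{Y1}\\
\Big|\int_{\eps<|z|<1}G[Y](K_x-K_{\bar x})\dd z\Big|\le Ch^{\alpha-s}\le C .\label{Y2}
\end{gather}
As $V\ge Y$, estimate \eqref{Y1} proves \eqref{rough}. Furthermore, $U\le Y\le V$ implies
\begin{align*}
G[V]K_x-G[U]K_{\bar x}&=\big(G[V]-G[Y]\big)K_x+\big(G[Y]-G[U]\big)K_{\bar x}+G[Y](K_x-K_{\bar x})\\
&\ge\frac{G[V]-G[U]}{\Lambda|z|^{n+s}}+G[Y](K_x-K_{\bar x}).
\end{align*}
We integrate over $\{\eps<|z|<1\}$ and let $\eps\to0$. Proposition~\ref{prop_touch} applies at $\bar x$ with $T=T_+$. Together with \eqref{Y2} and monotone convergence, it gives
\begin{equation}\label{reduction}
\liminf_{\eps\to0}\cL_\eps W(x)\ge\frac J\Lambda-C,\qquad J:=\int_{B_1}\frac{G[V]-G[U]}{|z|^{n+s}}\dd z\in[0,\infty].
\end{equation}

\medskip\noindent
\emph{Step 3: The gain.} Let $r_0:=\min\{h/2,(2m)^{-1/(1-s)}\}$. By \eqref{taylor}, $|T_\pm(z)|\le|z|^s$ in $B_{r_0}$, so we are in the range where \eqref{hp_g} provides ellipticity. By \eqref{order} and \eqref{cone},
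\[
G[V]-G[U]\ge G[T_-]-G[T_+]\ge c\,\chi_0\frac mh|z|^{2-s}\qquad\text{in }\mathcal C\cap B_{r_0}.
\]
The solid angle of $\mathcal C$ is at least $c\chi_0^{(n-1)/2}$, and the integrand of $J$ is nonnegative everywhere. Thus
\[
J\ge c\,\chi_0^{(n+1)/2}\,\frac mh\,r_0^{2-2s}\ge c\,\chi_0^{(n+1)/2}\min\Big\{\frac{mh}{h^{2s}},\frac1{mh}\Big\}.
\]
Write $q=q(h)\in(0,1]$. Since $h<h_0$ and $1/b\le h_0$, we have $h\le qh_0$, that is, $h^{-2s}\ge M^2q^{-2s}$. By \eqref{om1} and $\gamma>s$,
\[
\frac{mh}{h^{2s}}\ge cMq^{\gamma-2s},\qquad\frac1{mh}\ge Mq^{-\gamma}\ge Mq^{\gamma-2s}.
\]
Now \eqref{om3} gives $J\ge cM$, and \eqref{gain} follows from \eqref{reduction}.
\end{proof}

The second estimate provides the localization. It concerns arbitrary measurable sets.

\begin{lemma}\label{lem_cutoff}
There is $C_2=C_2(n,s)$ with the following property. If $A\subset\R^n$ is measurable and $|A\cap B_1|>0$, then there is a Lipschitz function $\eta\ge0$, compactly supported in $B_2$, such that $\int_A\eta>0$ and
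\begin{equation}\label{cutoff}
\iint_{(A\times A)\cap\{|x-y|<1\}}\frac{|\eta(x)-\eta(y)|}{|x-y|^{n+s}}\dd x\dd y\le C_2\int_A\eta\dd x .
\end{equation}
\end{lemma}

\begin{proof}
In this proof, constants depend only on $n$ and $s$. Let $x_0\in B_1$ be a point of density one of $A$, and set
\[
\sigma(t):=|A\cap B_t(x_0)|,\qquad N:=\frac n{1-s}>n+s,\qquad\Theta:=4^{N-n}|B_1| .
\]
We have $\sigma(t)\le\Theta t^N$ for $t\ge1/4$, and $\sigma(t)>\Theta t^N$ for small $t>0$. By continuity there is $r\in(0,1/4]$ such that
\begin{equation}\label{scale}
\sigma(r)=\Theta r^N,\qquad\sigma(t)\le\Theta t^N\quad\text{for all }t\ge r .
\end{equation}
Take $\eta(x):=\min\{1,(2-|x-x_0|/r)_+\}$, and fix $x\in B_{2r}(x_0)$.

Among sets of given measure, the integral of $|x-y|^{1-n-s}$ in $y$ is largest on a ball centered at $x$. Hence, by \eqref{scale} and the choice of $N$,
\[
\int_{A\cap B_{4r}(x_0)}\frac{|\eta(x)-\eta(y)|}{|x-y|^{n+s}}\dd y\le\frac Cr\,\sigma(4r)^{(1-s)/n}\le C .
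\]
If $y\notin B_{4r}(x_0)$ and $|x-y|<1$, then $|y-x_0|\le2|x-y|<2$. The points $y\in A$ of this kind therefore contribute at most
\[
C\sum_{j\ge2,\ 2^jr<2}(2^jr)^{-n-s}\sigma(2^{j+1}r)\le C\sum_{j\ge2,\ 2^jr<2}(2^jr)^{N-n-s}\le C .
\]
The integrand in \eqref{cutoff} vanishes unless one of the two points lies in $B_{2r}(x_0)$. So the left-hand side of \eqref{cutoff} is at most $C\sigma(2r)\le C2^N\sigma(r)$. Since $0<\sigma(r)\le\int_A\eta$, the proof is complete.
\end{proof}

\section{H\"older continuity and its limits}

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_proof}
By scaling (Appendix~\ref{app_scaling}), we may assume $x_0=0$ and $R=1$. We fix $M=M(\data)\ge1$ so that
\begin{equation}\label{M}
c_1M>C_0+C_1+\Lambda^2C_2,
\end{equation}
and we take $\omega$ and $W$ as in Section~\ref{sec_estimates}. Set
\[
v:=W-u,\qquad A:=\{x\in B_4:\ v(x)>0\}.
\]
We claim that $|A\cap B_1|=0$. Suppose not, and let $\eta$ be given by Lemma~\ref{lem_cutoff}. For $\tau>0$ set
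\[
H_\tau(t):=\min\{1,(t/\tau-1)_+\},\qquad\psi:=\eta\,H_\tau(v).
\]
By \eqref{om2} and \eqref{Wmod}, $W$ is H\"older continuous with exponent $\gamma>s$. Hence $\psi$ is a test function, by Appendix~\ref{app_test}.

\medskip\noindent
\emph{Step 1: Upper bound.} Let $|x-y|<1$ and $\psi(x)\neq\psi(y)$, so that $x,y\in B_3$. If $v(x)\ge v(y)$, then
\[
-2\Lambda\le g(D^sW)-g(D^su)\le0\quad\text{and}\quad\psi(x)-\psi(y)\ge\big(\eta(x)-\eta(y)\big)H_\tau(v(y)).
\]
Moreover $H_\tau(v(y))=0$ unless both points lie in $A$. Hence
\[
\big(g(D^sW)-g(D^su)\big)\big(\psi(x)-\psi(y)\big)\le2\Lambda|\eta(x)-\eta(y)|\,\mathbf 1_A(x)\mathbf 1_A(y).
\]
Both sides are symmetric in $x$ and $y$, so this holds for all pairs with $|x-y|<1$. By \eqref{parts} and \eqref{cutoff},
\[
\int\psi\,(\cL_\eps W-\cL_\eps u)\dd x\le\Lambda^2C_2\int_A\eta\dd x .
\]
In view of \eqref{truncated} and $\psi\le\eta\mathbf 1_A$, we conclude that
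\begin{equation}\label{upper}
\limsup_{\eps\to0}\int\psi\,\cL_\eps W\dd x\le\big(C_0+\Lambda^2C_2\big)\int_A\eta\dd x .
\end{equation}

\medskip\noindent
\emph{Step 2: Lower bound.} We integrate \eqref{gain} by means of Fatou's lemma, as Julin and Juutinen \cite{JJ} do for infimal convolutions of $p$-superharmonic functions. Near a possible jump of $u$, the distance $h$ in \eqref{rough} is not bounded below. We obtain an integrable minorant from the energy density
\[
\mathcal E(x):=\int_{B_4}\varphi(D^su(x,y))\frac{\dd y}{|x-y|^n},
\]
which belongs to $L^1(B_2)$.

Let $\psi(x)>0$, and let $\bar x$ and $h$ be as in Proposition~\ref{prop_gain}. Then $u(\bar x)\ge W(x)>u(x)+\tau$. Suppose that $h^s<\tau/4$. The set
\[
Z:=\{y\in B_h(\bar x):\ u(y)>u(x)+\tau/2\}\subset B_4
\]
has measure larger than $\eps_0|B_h|$. Otherwise, Lemma~\ref{lem_density} and \eqref{rep} would give $u(\bar x)\le u(x)+3\tau/4$. For $y\in Z$ we have $|x-y|<2h$, and so $D^su(x,y)\ge\tau/(4h^s)\ge1$. Since $\varphi(t)\ge ct$ for $t\ge1$, it follows that $\mathcal E(x)\ge c\tau h^{-s}$.

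Thus $h^{-s}\le C\tau^{-1}(1+\mathcal E(x))$ in all cases, and \eqref{rough} yields
\[
\psi\,\cL_\eps W\ge-C\tau^{-1}(1+\mathcal E)\,\psi\qquad\text{for all }\eps\in(0,1).
\]
The right-hand side is integrable. By Fatou's lemma and \eqref{gain},
\begin{equation}\label{lower}
\liminf_{\eps\to0}\int\psi\,\cL_\eps W\dd x\ge(c_1M-C_1)\int\psi\dd x .
\end{equation}

\medskip\noindent
\emph{Step 3: Conclusion.} As $\tau\to0$, we have $\int\psi\to\int_A\eta>0$. Then \eqref{upper} and \eqref{lower} contradict \eqref{M}, and the claim is proved.

Therefore $u=W$ almost everywhere in $B_1$, and hence everywhere in $B_1$ by \eqref{rep}. By \eqref{om2}, \eqref{Wmod} and the definition of $b$,
\[
[u]_{C^{0,\gamma}(B_1)}\le\frac{b^\gamma}{\gamma M}\le\exp\Big(C+C\osc_{\overline{B_4}}u\Big).
\]
Finally, \eqref{sup} on unit balls centered in $\overline{B_4}$ gives $\osc_{\overline{B_4}}u\le C+C\int_{B_5}|u|$. This proves \eqref{estimate}.\qed

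\subsection{Proof of Corollary~\ref{cor_smooth}}
We use the following result from \cite[Theorems~1.3 and~1.4]{DGKS}. Let $n>2s$ and $f=0$, and let $k$ be as in the corollary. Let $\tilde\varphi\in C^2(\R)$ be even, with $\tilde\varphi(0)=0$ and $\tilde\varphi(1)=1$, let $\tilde\varphi'$ and $t\tilde\varphi'(t)/\tilde\varphi(t)$ be bounded, and let $\tilde\varphi$ satisfy \eqref{mu}. Then minimizers with bounded exterior data are locally in $C^{1,\beta}$ for all $\beta<\min\{2s,1\}$. They are smooth if $\tilde\varphi\in C^\infty(\R)$ and $k\in C_b^\infty(\R^n)$.

Let $u$ be as in the corollary. Multiplying the functional by a constant, we may assume $\varphi(1)=1$. Truncating $u$ at the bounds of its exterior datum strictly lowers the energy unless it leaves $u$ unchanged. Hence $u\in L^\infty(\R^n)$.

Fix a ball $B\Subset\Omega$. By Theorem~\ref{thm_main} and $\gamma>s$, there is $t_0\ge1$ such that $|D^su|\le t_0$ a.e.\ on $B\times\R^n$. Let $\zeta$ be smooth and even, with $0\le\zeta\le1$, $\zeta=0$ on $[-t_0,t_0]$ and $\zeta=1$ outside $[-2t_0,2t_0]$. Define $\tilde\varphi$ by
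\[
\tilde\varphi(0)=\tilde\varphi'(0)=0,\qquad\tilde\varphi''=(1-\zeta)\varphi''+\zeta\,(1+t^2)^{-3/4}.
\]
This function satisfies the hypotheses above with $\mu=3/2$, and it agrees with $\varphi$ on $[-t_0,t_0]$. For test functions vanishing outside $B$, identity \eqref{weak} therefore remains valid with $\tilde\varphi'$ in place of $g$. By convexity, $u$ minimizes in $B$ the functional with integrand $\tilde\varphi$, and the quoted result applies.\qed

\subsection{Proof of Theorem~\ref{thm_jump}}
As in the local examples of \cite{GMS}, the coefficient makes it cheap to jump at one particular place. In this proof, constants may depend on all the parameters, but not on $d$ or $\eps$.

Let $g_\infty:=\lim_{t\to\infty}g(t)>0$. Choose $\nu$, and then $\beta\in(0,s)$, such that
\[
\alpha/s<\nu<\min\{1,\mu-1\},\qquad\nu(s-\beta)>\alpha .
\]
Then
\begin{equation}\label{decay}
g'(t)\le Ct^{-1-\nu}\quad\text{and}\quad g_\infty-g(t)\le Ct^{-\nu}\qquad\text{for }t>0 .
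\end{equation}
Set $\Pi:=\{x_1>0\}$ and
\begin{gather*}
k(x,y):=1-\tfrac12\min\{1,(x_1)_+,(y_1)_-\}^\alpha-\tfrac12\min\{1,(x_1)_-,(y_1)_+\}^\alpha,\\
w(x):=\sgn(x_1)\big(1+\min\{1,|x_1|\}^\beta\big).
\end{gather*}
The coefficient $k$ is symmetric and $\alpha$-H\"older continuous. It takes values in $[1/2,1]$ and equals $1$ on $\Pi\times\Pi$.

\medskip\noindent
\emph{Step 1: A barrier.} For $x\in\Pi$, define
\[
\Gamma(x,y):=\begin{cases}g(D^sw(x,y))&\text{if }y\in\Pi,\\-g_\infty&\text{if }y\notin\Pi,\end{cases}
\qquad\Sigma_\eps(x):=\int_{|x-y|>\eps}\Gamma K\dd y .
\]
Let $d:=x_1\in(0,1/2)$ and $\eps<d/2$. Write $y=x+z$ and $\delta(z):=w(x+z)-w(x)$. The points $y\notin\Pi$ satisfy $|z|\ge d$, and $1-k(x,y)=d^\alpha/2$ when $z_1<-2d$. Hence
\begin{equation}\label{sigma}
\Sigma_\eps(x)\ge\int_{|z|>\eps}\frac{\Gamma(x,x+z)}{|z|^{n+s}}\dd z+c\,d^{\alpha-s}.
\end{equation}
To bound the integral from below, we compare $\Gamma$ with odd functions of $z$.

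For $|z|<d/2$, put $m:=\beta d^{\beta-1}$. Then $|\delta(z)-mz_1|\le Cmz_1^2/d$ and $\delta(z)/(mz_1)\ge2/3$. By \eqref{decay} and the mean value theorem,
\[
\Big|\Gamma(x,x+z)-g\Big(\frac{mz_1}{|z|^s}\Big)\Big|\le\frac C{d\,m^{\nu}}|z_1|^{1-\nu}|z|^{s\nu}.
\]
Since $(1-\nu)(1-s)>0$, the integral of the right-hand side against $|z|^{-n-s}$ over $B_{d/2}$ is at most $Cd^{\nu(s-\beta)-s}$.

For $|z|\ge d/2$ and $z_1>0$, we have $\delta(z)\ge cd^\beta\min\{1,z_1/d\}\ge cd^\beta z_1/|z|$. For $z_1<0$, we only use $\Gamma\ge-g_\infty$. By \eqref{decay},
\[
\Gamma(x,x+z)\ge g_\infty\sgn z_1-Cd^{-\beta\nu}|z|^{s\nu}\Big(\frac{|z|}{|z_1|}\Big)^\nu\qquad\text{for a.e.\ }|z|\ge d/2 .
\]
Since $\nu<1$, the integral of the last term against $|z|^{-n-s}$ over $\{|z|\ge d/2\}$ is again at most $Cd^{\nu(s-\beta)-s}$.

The odd functions integrate to zero, so \eqref{sigma} gives
\[
\Sigma_\eps(x)\ge c\,d^{\alpha-s}-Cd^{\nu(s-\beta)-s}.
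\]
Recall that $\alpha<s$ and $\alpha<\nu(s-\beta)$. Hence there is $d_0\in(0,1/2)$ such that, for $0<x_1<d_0$,
\begin{equation}\label{barrier}
\Sigma_\eps(x)\ge1\ \text{ if }\eps<x_1/2,\qquad\Sigma_\eps(x)\ge-Cx_1^{-s}\ \text{ for all }\eps>0 .
\end{equation}
For $\eps\ge x_1/2$, the second bound follows from $|\Gamma|\le g_\infty$.

\medskip\noindent
\emph{Step 2: Comparison.} Let $\Omega:=B_{d_0}$. The functions $w$ and $\mathbf 1_\Pi$ are bounded and locally of bounded variation. Since $\varphi(t)\le\Lambda|t|$, both have finite energy $\cF$. Truncation at $\pm2$ does not increase the energy, and $\cF$ is convex and lower semicontinuous in $L^2(\Omega)$. The direct method therefore gives a minimizer $u$ with $u=w$ outside $\Omega$ and $|u|\le2$.

The function $\psi:=(w-u)_+\mathbf 1_\Pi$ is bounded and vanishes outside $\Omega$, and $E(\psi;\R^n)<\infty$ by \eqref{young}. Hence $u+t\psi$ is a competitor for every $t\in\R$. So \eqref{weak} holds for this $\psi$, and
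\[
\lim_{\eps\to0}\int\psi\,\cL_{\eps,\infty}u\dd x=0 .
\]
On the other hand, with both double integrals restricted to $|x-y|>\eps$,
\begin{align*}
\int_\Pi\psi\,(\cL_{\eps,\infty}u-\Sigma_\eps)\dd x&=\frac12\iint_{\Pi\times\Pi}\big(g(D^su)-g(D^sw)\big)\big(\psi(x)-\psi(y)\big)K\dd x\dd y\\
&\quad+\iint_{\Pi\times\Pi^c}\psi(x)\big(g(D^su)+g_\infty\big)K\dd x\dd y .
\end{align*}
Both integrands are nonnegative. For the first one, note that $\psi(x)>\psi(y)$ with $x,y\in\Pi$ implies $D^su>D^sw$. By \eqref{barrier} and Fatou's lemma,
\[
0\ge\liminf_{\eps\to0}\int_\Pi\psi\,\Sigma_\eps\dd x\ge\int_\Pi\psi\dd x .
\]
Thus $u\ge w\ge1$ a.e.\ in $\Pi$. The function $-u(-x)$ is a minimizer of the same problem, so the same argument gives $u\le-1$ a.e.\ in $\{x_1<0\}$.\qed

\appendix
\section{Auxiliary facts}

\subsection{Scaling}\label{app_scaling}
Let $u$ be a weak solution, $t\in\R$ and $0<R\le1$. Then $\pm R^{-s}\big(u(x_0+Rx)-t\big)$ is a weak solution in $(\Omega-x_0)/R$, with the same $\varphi$, with coefficient $k(x_0+Rx,x_0+Ry)$, and with right-hand side $\pm R^sf(x_0+Rx)$. Conditions \eqref{hp_k} and \eqref{hp_alpha} are preserved, and the bound on $f$ does not increase.

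\subsection{Test functions}\label{app_test}
By \eqref{hp_g}, $|g(t)|$ is comparable to $\min\{|t|,1\}$, and $\varphi(t)$ is comparable to $\min\{t^2,|t|\}$. Hence
\begin{equation}\label{young}
\varphi(t+t')+|g(t)||t'|\le C\big(\varphi(t)+\varphi(t')\big)\qquad\text{for all }t,t'\in\R .
\end{equation}
The integral in \eqref{weak} therefore converges absolutely: use \eqref{young} near the diagonal, and use $|g|\le\Lambda$ and $\psi\in L^1$ away from it.

Let $u$ be a minimizer, and let $\psi\in L^1(\R^n)$ vanish outside $\Omega$, with $E(\psi;\R^n)<\infty$. By \eqref{young}, we may differentiate $\cF(u+t\psi)$ under the integral sign at $t=0$. This gives \eqref{weak}.

Finally, let $u$ be a weak solution. Let $\eta$ be Lipschitz with compact support in $\Omega$, let $H$ be bounded and Lipschitz, and let $w$ be of class $C^{0,\beta}$ near the support of $\eta$, with $s<\beta\le1$. Then $\psi=\eta H(u-w)$ is a test function. Indeed, $|D^s\psi|$ is at most a constant times $|D^su|+|x-y|^{\beta-s}$ near the diagonal, and at most a constant times $|x-y|^{-s}$ everywhere.

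\subsection{Almost linear functions}
For a function $T$ of the variable $z$, we write
\[
G[T](z):=g\Big(\frac{T(z)}{|z|^s}\Big),\qquad K_x(z):=K(x,x+z).
\]
The constants in the next lemma do not depend on the slope $p$.

\begin{lemma}\label{lem_linear}
Assume \eqref{hp_g}--\eqref{hp_alpha} with $\alpha>s$. Let $P(z)=p\cdot z$ with $p\ne0$, and let $T$ be measurable with $|T(z)-P(z)|\le\kappa|p||z|^2$ in $B_r$. Then
\begin{equation}\label{linear}
\int_{B_r}\frac{|G[T]-G[P]|}{|z|^{n+s}}\dd z\le C\kappa r^{1-s}.
\end{equation}
Moreover, for all $x\in\R^n$ and $\eps>0$,
\begin{equation}\label{odd}
\Big|\int_{\eps<|z|<r}G[P]K_x\dd z\Big|\le Cr^{\alpha-s}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{linear} we may assume $p=|p|e_1$. Let $\rho\le r$, $\zeta(z):=z_1/|z|^s$ and $\delta:=\kappa\rho^{2-s}$. In $B_\rho$ we have
\[
|G[T]-G[P]|\le Q(\zeta(z)),\qquad Q(t):=g\big(|p|(t+\delta)\big)-g\big(|p|(t-\delta)\big).
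\]
Since $g$ is monotone and bounded, $Q\ge0$ and $\int_\R Q\le4\Lambda\delta$. Also
\[
\partial_1\zeta=\Big(1-s\frac{z_1^2}{|z|^2}\Big)|z|^{-s}\ge(1-s)\rho^{-s}\qquad\text{in }B_\rho\setminus\{0\}.
\]
Integrating first in $z_1$, we get
\[
\int_{B_\rho}|G[T]-G[P]|\dd z\le C\rho^{n-1+s}\delta=C\kappa\rho^{n+1}.
\]
Summation over dyadic annuli gives \eqref{linear}.

For \eqref{odd}, conditions \eqref{hp_k} and \eqref{hp_alpha} yield
\[
|k(x,x+z)-k(x,x-z)|=|k(x,x+z)-k(x-z,x)|\le\Lambda|z|^\alpha .
\]
Since $G[P]$ is odd and bounded, the left-hand side of \eqref{odd} is at most $C\int_{B_r}|z|^{\alpha-n-s}\dd z\le Cr^{\alpha-s}$.
\end{proof}

\end{document}
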